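\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ac}{\mathcal A}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ve}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\sArea}{s\text{-}\mathrm{Area}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The nonlocal area functional]{On the Classical Limit and the First Variation\\ of the Nonlocal Area Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paroni, Podio-Guidugli and Seguin have shown that their nonlocal area of a compact surface, with or without boundary, recovers the classical area in a limit, and that it is stationary exactly when the nonlocal mean curvature vanishes. We give short proofs of both theorems. The common tool is an elementary lemma on the points that a moving surface sweeps an odd number of times.
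\end{abstract}

\maketitle

\section{Introduction}

A soap film, or the mid surface of a thin shell, often has an edge and encloses nothing. The fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}, which measures the interaction of an inside with an outside, does not apply to such a surface. Paroni, Podio-Guidugli and Seguin \cite{PPS} overcame this obstacle by counting crossings. We first recall their definitions.

Throughout, $n\ge2$, $0<s<1/2$, and $\Sc$ is a compact $(n-1)$-dimensional $C^1$ manifold embedded in $\R^n$. Its boundary $\partial\Sc$ may be empty, and $\Sc^\circ:=\Sc\setminus\partial\Sc$. The set $\Omega\supset\Sc$ is open and bounded, and $d>0$ is the distance from $\Sc$ to $\R^n\setminus\Omega$. A pair $(x,y)$ belongs to $\Xc(\Sc)$ if the segment $[x,y]$ is nowhere tangent to $\Sc$ and meets it, end points excluded, an odd number of times. The $s$-area is
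\begin{equation}\label{area}
\sArea(\Sc,\Omega):=\frac1{2\alpha_{n-1}}\int_{\Xc(\Sc)}\frac{\max\{\chi_\Omega(x),\chi_\Omega(y)\}}{|x-y|^{n+2s}}\,dx\,dy .
\end{equation}
Here $\alpha_{n-1}$ is the volume of the unit ball of $\R^{n-1}$; the area of that ball's boundary is denoted by $\omega_{n-2}$. Let $\sigma:=1-2\chi_{\Xc(\Sc)}$ and $k_\eta(h):=|h|^{-n-2s}\chi_{\{|h|>\eta\}}$. If $\Sc$ is oriented by a unit normal $\bn$, put, for $z\in\Sc$,
\[
\widehat\chi(z,y):=\sigma(z,y)\sgn\big((z-y)\cdot\bn(z)\big),\qquad
I_\eta(z):=\int_{\R^n}\widehat\chi(z,z+h)\,k_\eta(h)\,dh .
\]
The nonlocal mean curvature is the principal value
\[
H_s(z):=\frac1{\omega_{n-2}}\lim_{\eta\to0^+}I_\eta(z).
\]

Two theorems justify these definitions. By \cite[Theorem 3.3]{PPS}, the quantity $(1-2s)\,\sArea(\Sc,\Omega)$ tends to $\Area(\Sc)$ as $s\to1/2^-$. By \cite[Theorem 4.1]{PPS}, the $s$-area is stationary among surfaces with the same boundary if and only if $H_s=0$. (The condition is written there as a balance between the sets $\Ac_i(z,1)$ and $\Ac_e(z,1)$, on which $\widehat\chi(z,\cdot)$ equals $+1$ and $-1$.)

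The proofs in \cite{PPS} start from a change of $2n$ variables, whose Jacobian has to be computed. The first theorem then requires the selection of one crossing on each segment and a cutoff tied to $s$; the second requires Weyl's tube formula. Seguin \cite{Se} carried both results over to curves, and Mihaila and Seguin \cite{MS1,MS2} to all codimensions. The latter authors work in a space of disks, estimate the Hausdorff measure of several exceptional families of disks, and obtain the first variation by a change of variables and a transport theorem. For boundaries of sets the limit goes back to \cite{BBM,Da,CV}, and can be obtained by slicing along lines \cite{Lu}. Our approach is modeled on the fact, due to Matheron \cite{Ma} and Galerne \cite{Ga}, that the perimeter of a set $E$ can be read off the volume of $E\setminus(E-h)$ for small $h$.

The idea is to let $\Sc$ move and to look at the points it sweeps an odd number of times. If $\Sc$ is translated by $-h$, these are the points $x$ with $(x,x+h)\in\Xc(\Sc)$. If $\Sc$ is deformed with its boundary held fixed, a segment changes parity when exactly one of its ends is such a point. Thus one lemma on swept sets, proved in Section 2, replaces all the devices listed above. It gives the classical limit in Section 3 and the first variation in Section 4. No result of \cite{PPS} is used.

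The second theorem calls for two additions that have no counterpart in \cite{PPS}. The computation there is made with the kernel $k_\eta$, and $\eta$ is sent to zero afterwards; Section 4 includes the estimate that permits this. Also, that computation uses normal variations and the curvature tensor, and so presupposes a $C^2$ surface, although the theorem is stated for $C^1$ surfaces. Section 4 covers the $C^2$ case in full by elementary means. Section 5 reaches the $C^1$ case with the help of a regularity theorem of Fall \cite{Fa}, which is needed nowhere else.

\section{The set swept by a surface}

In this section and the next, $\Sc$ need not be orientable. Given a field $\bv\in C^1(\R^n;\R^n)$, let
\[
\Psi(z,t):=z+t\bv(z),\qquad (z,t)\in\Sc\times\R .
\]
The Jacobian $J\ge0$ of $\Psi$ is continuous, and $J(z,0)=|\bv(z)\cdot\bn(z)|$. Let $M_\ve(x)$ be the number of preimages of $x$ in $\Sc\times(0,\ve)$, and define the \emph{swept set}
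\[
\Vc_\ve:=\{x\in\R^n\ |\ M_\ve(x)\text{ is odd}\}.
\]
The area formula \cite[Theorem 3.9]{EG} says that
\[
\int_{\R^n}\sum_{\Psi(z,t)=x}\varphi(z,t)\,dx=\int_\Sc\int_\R\varphi J\,dt\,dz
\]
for Borel functions $\varphi\ge0$. In particular,
\begin{equation}\label{null}
\Psi(\{J=0\})\quad\text{and}\quad\Psi(\partial\Sc\times\R)\quad\text{are null sets.}
\end{equation}

\begin{lemma}\label{sweep}
The volume of $\Vc_\ve$ is at most $\ve\Area(\Sc)\max_{\Sc\times[0,\ve]}J$. If $g$ is a bounded Borel function, and $g^+(z):=\lim_{t\to0^+}g(z+t\bv(z))$ exists at each $z\in\Sc^\circ$ where $\bv\cdot\bn\neq0$, then
\[
\lim_{\ve\to0^+}\frac1\ve\int_{\Vc_\ve}g\,dx=\int_\Sc g^+\,|\bv\cdot\bn|\,dz .
\]
\end{lemma}

\begin{proof}
Let $\theta_\ve$ be $1/M_\ve$ on $\Vc_\ve$ and $0$ elsewhere. By the area formula,
\[
\frac1\ve\int_{\Vc_\ve}g\,dx=\int_\Sc\int_0^1(g\theta_\ve)\big(\Psi(z,\ve\tau)\big)\,J(z,\ve\tau)\,d\tau\,dz .
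\]
As $0\le\theta_\ve\le1$, the volume bound follows. Where $\bv\cdot\bn=0$, the integrand tends to zero. At any other $z\in\Sc^\circ$, the map $\Psi$ is injective near $(z,0)$. Every preimage $(z',t')\in\Sc\times(0,\ve)$ of $\Psi(z,\ve\tau)$ satisfies $|z'-z|\le2\ve\max_\Sc|\bv|$, so for small $\ve$ there is only one, and $\theta_\ve(\Psi(z,\ve\tau))=1$. Bounded convergence completes the proof.
\end{proof}

\section{The classical limit of the $s$-area functional}

\begin{theorem}\label{limit}
The $s$-area of a compact $C^1$ surface $\Sc\subset\Omega$ is finite, and
\[
\lim_{s\to1/2^-}(1-2s)\,\sArea(\Sc,\Omega)=\Area(\Sc).
\]
\end{theorem}

\begin{proof}
Let $m(h)$ be the volume of $\{x\ |\ (x,x+h)\in\Xc(\Sc)\}$. Take $\bv\equiv-\bu$, with $\bu$ a unit vector. Then $J=|\bu\cdot\bn|$, and $M_r(x)$ counts the points of $\Sc$ between $x$ and $x+r\bu$. By \eqref{null}, the line $x+\R\bu$ is nowhere tangent to $\Sc$ for almost every $x$. Hence $m(r\bu)=|\Vc_r|$, and Lemma~\ref{sweep} with $g=1$ gives
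\begin{equation}\label{m}
m(r\bu)\le r\Area(\Sc),\qquad \lim_{r\to0^+}\frac{m(r\bu)}r=\int_\Sc|\bu\cdot\bn|\,dz .
\end{equation}
Each hemisphere projects onto a unit ball of $\R^{n-1}$, so $\int_{|\bu|=1}|\bu\cdot\bn|\,d\bu=2\alpha_{n-1}$. Therefore the function
\[
a(r):=\frac1{2\alpha_{n-1}}\int_{|\bu|=1}\frac{m(r\bu)}r\,d\bu
\]
is bounded and tends to $\Area(\Sc)$ as $r\to0^+$.

The pairs with $|x-y|\ge d$ contribute to \eqref{area} at most $\alpha_{n-1}^{-1}|\Omega|\int k_d\,dh$, which stays bounded as $s\to1/2^-$. The other pairs of $\Xc(\Sc)$ lie in $\Omega\times\Omega$. With $y=x+r\bu$ and then $r=d\cdot\tau^{1/(1-2s)}$, their contribution is
\[
\int_0^d a(r)\,r^{-2s}\,dr=\frac{d^{1-2s}}{1-2s}\int_0^1a\big(d\cdot\tau^{1/(1-2s)}\big)\,d\tau .
\]
The last integral tends to $\Area(\Sc)$ by bounded convergence.
\end{proof}

\section{The first variation of the $s$-area functional}

Let $\Sc$ now be oriented. A \emph{variation} is a field $\bv\in C^1_c(\R^n;\R^n)$ that vanishes on $\partial\Sc$. Let $L>0$ be a Lipschitz constant for it, and let $\delta:=\ve L\le1/4$. For $0\le t\le\ve$, the map $F_t(x):=x+t\bv(x)$ is a diffeomorphism that fixes each point of $\partial\Sc$. We put $\Sc_\ve:=F_\ve(\Sc)$ and $\Ac:=\alpha_{n-1}\,\sArea(\cdot,\Omega)$, and we seek the first variation
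\[
\Ac'(\bv):=\lim_{\ve\to0^+}\frac{\Ac(\Sc_\ve)-\Ac(\Sc)}\ve .
\]
When $\Sc$ is $C^2$, the normal variations $\phi\bn$ of \cite{PPS}, with $\phi\in C^1(\Sc)$ null on $\partial\Sc$, extend to such fields. When $\Sc$ is only $C^1$, general fields must be used, since $z+\ve\phi(z)\bn(z)$ need not describe a $C^1$ surface.

We need two facts about crossings. The first is the homotopy invariance of the intersection number modulo $2$; the covering in its proof is of the kind used by Brakke \cite{Br}.

\begin{lemma}\label{even}
Let a closed, piecewise $C^1$ curve be contractible in $\R^n\setminus\partial\Sc$, and let it meet $\Sc$ only transversally and away from its corners. Then it crosses $\Sc$ an even number of times.
\end{lemma}

\begin{proof}
Glue two copies of $\R^n\setminus\Sc$ along $\Sc^\circ$, attaching each side in one copy to the opposite side in the other. The result is a double covering of $\R^n\setminus\partial\Sc$. A lift of the curve changes copy at each crossing, and the lift of a contractible curve is closed.
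\end{proof}

\begin{lemma}\label{end}
Let $z\in\Sc$. For almost every $y$, the following hold for all $(x,y')$ sufficiently close to $(z,y)$.
\begin{enumerate}
\item[(a)] If $x\in\Sc$, then $\widehat\chi(x,y')=\widehat\chi(z,y)$.
\item[(b)] If $z\in\Sc^\circ$ and $x\notin\Sc$, then $[x,y']$ is transversal to $\Sc$, and $\sigma(x,y')=\mp\widehat\chi(z,y)$, with the upper sign when $x$ is on the side toward which $\bn$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{null} to the field $x\mapsto x-z$. For almost every $y$, we find that $y\notin\Sc$, that $(y-z)\cdot\bn(z)\ne0$, and that the points of $[z,y]\cap\Sc$ other than $z$ are transversal crossings in $\Sc^\circ$. Their number is finite and, by the implicit function theorem, does not change when the segment moves slightly. Near $z$, the line through $x$ and $y'$ meets $\Sc$ just once. In case (a) it does so at $x$, which is not counted. In case (b) this crossing lies on $[x,y']$ precisely when $y-z$ points from the side of $x$ to the other side.
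\end{proof}

Fix $\eta<\min\{d,1\}/2$ and split $\Ac=\Ac_{\rm long}+\Ac_{\rm short}$ according to whether $|x-y|>\eta$ or not. Take $\ve$ so small that $\ve\max|\bv|<d/2$. The weight $\max\{\chi_\Omega(x),\chi_\Omega(y)\}$ then equals $1$ on all the pairs that enter below. By \eqref{null} for constant fields and Fubini's theorem, almost every segment is transversal to $\Sc$ and $\Sc_\ve$, has its ends on neither, and misses $\partial\Sc$.

\medskip\noindent\emph{Long segments.}
For such a segment $[x,y]$, the square
\[
(\lambda,t)\mapsto F_t^{-1}\big((1-\lambda)x+\lambda y\big),\qquad(\lambda,t)\in[0,1]\times[0,\ve],
\]
misses $\partial\Sc$. Its sides $t=0$ and $t=\ve$ cross $\Sc$ as often as $[x,y]$ crosses $\Sc$ and $\Sc_\ve$, respectively. The other two sides cross $\Sc$ exactly $M_\ve(x)$ and $M_\ve(y)$ times, and do so transversally if $x,y\notin\Psi(\{J=0\})$. By Lemma~\ref{even}, almost every segment changes parity if and only if exactly one of its ends is in $\Vc_\ve$. (For normal variations this observation, like the use of $k_\eta$, is due to \cite{PPS}.) A change of parity adds $\sigma(x,y)$ to $\chi_{\Xc(\Sc)}(x,y)$. Since $k_\eta$ is bounded and $|\Vc_\ve|=O(\ve)$,
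\begin{align*}
\Ac_{\rm long}(\Sc_\ve)-\Ac_{\rm long}(\Sc)&=\int_{\Vc_\ve}\int_{\R^n\setminus\Vc_\ve}\sigma(x,y)\,k_\eta(y-x)\,dy\,dx\\
&=\int_{\Vc_\ve}g\,dx+O(\ve^2),
\end{align*}
where $g(x):=\int\sigma(x,x+h)k_\eta(h)\,dh$ is bounded and independent of $\ve$. Lemma~\ref{end}(b) and dominated convergence give $g^+=-\sgn(\bv\cdot\bn)I_\eta$. Hence, by Lemma~\ref{sweep},
\begin{equation}\label{long}
\lim_{\ve\to0^+}\frac{\Ac_{\rm long}(\Sc_\ve)-\Ac_{\rm long}(\Sc)}\ve=-\int_\Sc I_\eta\,\bv\cdot\bn\,dz .
\end{equation}

\medskip\noindent\emph{Short segments.}
We show that, with $C$ depending only on $n$, $s$ and $\Sc$,
\begin{equation}\label{short}
|\Ac_{\rm short}(\Sc_\ve)-\Ac_{\rm short}(\Sc)|\le C\delta\,\eta^{1-2s}.
\end{equation}
As is customary for the fractional perimeter (see \cite{FFMMM}), we let the end points move with the surface. With $\ell(h):=|h|^{-n-2s}\chi_{\{|h|\le\eta\}}$,
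\begin{gather*}
2\Ac_{\rm short}(\Sc_\ve)=\iint\chi_{\Xc(\Sc_\ve)}(F_\ve x,F_\ve y)\,\ell_\ve(x,y)\,dx\,dy,\\
\ell_\ve(x,y):=\ell(F_\ve y-F_\ve x)\det\nabla F_\ve(x)\det\nabla F_\ve(y).
\end{gather*}
Let $Z$ be the set of pairs such that $[F_tx,F_ty]$ meets $\partial\Sc$ for some $t\in[0,\ve]$. For $(x,y)\notin Z$, the square $F_t^{-1}((1-\lambda)F_tx+\lambda F_ty)$ misses $\partial\Sc$ and has two constant sides. So Lemma~\ref{even} gives $\chi_{\Xc(\Sc_\ve)}(F_\ve x,F_\ve y)=\chi_{\Xc(\Sc)}(x,y)$ almost everywhere off $Z$, and the left side of \eqref{short} is at most
\[
\int_{\Xc(\Sc)}|\ell_\ve(x,y)-\ell(y-x)|\,dx\,dy+\int_Z\ell_\ve(x,y)\,dx\,dy .
\]

Write $h=y-x$. The map $F_\ve$ changes distances by a factor between $1-\delta$ and $1+\delta$. Hence $\ell_\ve$ and $\ell$ vanish for $|h|>2\eta$, are at most $C|h|^{-n-2s}$, and differ by at most $C\delta|h|^{-n-2s}$ outside the shell $\big||h|-\eta\big|\le2\delta\eta$, whose volume is at most $C\delta\eta^n$. Since $m(h)\le C|h|$ by \eqref{m}, the first integral is at most $C\delta\eta^{1-2s}$.

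As to the second, let $p=(1-\lambda)F_tx+\lambda F_ty\in\partial\Sc$. Since $F_tp=p$, both $x$ and $y$ are within $\frac{1+\delta}{1-\delta}|h|\le2|h|$ of $p$. As $\bv(p)=0$, it follows that $|x+\lambda h-p|\le2\delta|h|$. Thus $x+j\delta h$ is within $3\delta|h|$ of $\partial\Sc$ for some integer $0\le j\le1/\delta$. Being a compact $C^1$ manifold of dimension $n-2$,
\begin{equation}\label{cover}
\partial\Sc\ \text{ is covered by }Cr^{2-n}\text{ balls of radius }r,\qquad 0<r\le1 .
\end{equation}
For fixed $h$ with $|h|\le2\eta$, the points $x$ with $(x,x+h)\in Z$ therefore fill a volume of at most $C\delta^{-1}(\delta|h|)^2$. So the second integral is at most $C\delta\eta^{2-2s}$, and \eqref{short} is proved.

\medskip
By \eqref{long} and \eqref{short}, the upper and lower limits of $(\Ac(\Sc_\ve)-\Ac(\Sc))/\ve$ are both within $CL\eta^{1-2s}$ of the right side of \eqref{long}. As $\eta$ is arbitrarily small, they coincide, and we have proved the following.

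\begin{proposition}\label{formula}
If $\Sc$ is an oriented compact $C^1$ surface, then $\Ac'(\bv)$ exists for every variation $\bv$, is linear in $\bv$, and satisfies
\begin{equation}\label{rate}
\Big|\Ac'(\bv)+\int_\Sc I_\eta\,\bv\cdot\bn\,dz\Big|\le CL\,\eta^{1-2s},\qquad 0<\eta<\min\{d,1\}/2 .
\end{equation}
\end{proposition}

It remains to let $\eta\to0$ under the integral sign, by the usual cancellation (cf.\ \cite{AV}).

\begin{theorem}\label{smooth}
Let $\Sc\subset\Omega$ be an oriented compact surface of class $C^{1,\beta}$, with $2s<\beta\le1$. Then $H_s$ is continuous on $\Sc$, and
\begin{equation}\label{var}
\Ac'(\bv)=-\omega_{n-2}\int_\Sc H_s\,\bv\cdot\bn\,dz .
\end{equation}
The first variation of the $s$-area vanishes for all variations if and only if $H_s(z)=0$ for every $z\in\Sc$. If $\Sc$ is $C^2$, the same is true with normal variations alone.
\end{theorem}

\begin{proof}
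Each $I_\eta$ is continuous, by Lemma~\ref{end}(a) and dominated convergence. Nearby points of $\Sc$ satisfy $|(z'-z)\cdot\bn(z)|\le K|z'-z|^{1+\beta}$ for some $K$. So, if $h$ is small and $|h\cdot\bn(z)|>K|h|^{1+\beta}$, the segment $[z-h,z+h]$ meets $\Sc$ only at $z$, and the contributions of $h$ and $-h$ to $I_\eta(z)$ cancel. The remaining $h$ occupy a fraction $O(r^\beta)$ of the sphere $|h|=r$. Hence $|I_\eta-I_{\eta'}|=O(\eta^{\beta-2s})$ for $\eta'<\eta$, and $I_\eta$ converges uniformly. Now \eqref{rate} gives \eqref{var}, and with it the sufficiency of $H_s=0$.

For necessity, let $z_0\in\Sc^\circ$ and let $\phi\ge0$ be a bump function concentrated near $z_0$. Taking $\bv=\phi\,\bn(z_0)$, or $\bv=\phi\bn$ if $\Sc$ is $C^2$, we find that $H_s(z_0)=0$. Continuity extends this to $\partial\Sc$.
\end{proof}

\section{Nonlocal mean curvature of $C^1$ surfaces}

On a surface that is only $C^1$, the principal value $H_s(z)$ need not exist. We show that either of the two conditions in Theorem~\ref{smooth} forces interior smoothness.

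For $\xi\in\R^{n-1}$ and $\eta\ge0$, let $G_\eta(\xi,t):=2\int_0^tk_\eta(\xi,\tau)\,d\tau$. This function is even in $\xi$ and odd in $t$, and
\begin{equation}\label{G}
0\le\partial_tG_\eta\le2|\xi|^{-n-2s},\qquad |G_\eta|\le C|\xi|^{1-n-2s}.
\end{equation}
For $\eta>0$, $f$ continuous on $\R^{n-1}$, and $\psi\in C^\infty_c(\R^{n-1})$, put
\begin{align*}
T_\eta f(p)&:=\int G_\eta\big(\xi,f(p+\xi)-f(p)\big)\,d\xi,\\
\langle Tf,\psi\rangle&:=\frac12\iint G_0\big(q-p,f(q)-f(p)\big)\big(\psi(p)-\psi(q)\big)\,dp\,dq .
\end{align*}
By antisymmetry, \eqref{G} and dominated convergence, $\int\psi\,T_\eta f\,dp\to\langle Tf,\psi\rangle$ as $\eta\to0$, and $\langle Tf,\psi\rangle$ is continuous under pointwise convergence of $f$. We use the following case of \cite[Theorem 1.5(i)]{Fa}, in which $N$ and $s$ stand for our $n-1$ and $s+1/2$: \emph{if $f$ and $b$ are Lipschitz in a ball $D\subset\R^{n-1}$, and
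\begin{equation}\label{weak}
\langle Tf,\psi\rangle+\int b\,\psi\,dp=0\qquad\text{for all }\psi\in C_c^\infty(D),
\end{equation}
then $f$ is $C^2$ in the concentric ball of half the radius.}

\begin{proposition}\label{reg}
Let $\Sc$ be an oriented compact $C^1$ surface. If $\Ac'=0$, or if $H_s$ exists and vanishes at every point of $\Sc^\circ$, then $\Sc^\circ$ is $C^2$.
\end{proposition}

\begin{proof}
Fix $z_0\in\Sc^\circ$. In some ball $B_{3\rho}(z_0)$ that misses $\partial\Sc$, the surface is the graph of a function $f\in C^1_c(\R^{n-1})$, with $\bn$ pointing upward. Let $D$ be a small ball about the projection of $z_0$, so that $z_p:=(p,f(p))\in B_\rho(z_0)$ for $p\in D$. Let $\widetilde\chi$ be $+1$ below the graph and $-1$ above it. Then $T_\eta f(p)=(\widetilde\chi*k_\eta)(z_p)$, and $\widehat\chi(z_p,\cdot)=\widetilde\chi$ almost everywhere in $B_\rho(z_p)$. Hence, for $\eta<\rho$ and $p\in D$,
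\begin{equation}\label{split}
I_\eta(z_p)=T_\eta f(p)+b(p),\qquad b(p):=I_\rho(z_p)-T_\rho f(p).
\end{equation}

We check that $b$ is Lipschitz, allowing constants to depend on $\rho$ and $f$. Let $r=|p-q|$. Since $\|k_\rho(\cdot+h)-k_\rho\|_{L^1}\le C|h|$, it suffices to show that $\widehat\chi(z_p,\cdot)=\widehat\chi(z_q,\cdot)$ almost everywhere outside a cone with vertex $z_p$ and solid angle at most $Cr$. Let $\gamma$ be the arc of the graph over $[p,q]$. Suppose that no segment from $y$ to $\gamma$ meets $\partial\Sc$. Lower $\gamma$ slightly and join its ends to $y$. Lemmas~\ref{even} and \ref{end}(b), applied to this closed curve, give $\widehat\chi(z_p,y)=\widehat\chi(z_q,y)$ for almost all such $y$. For the remaining $y$, the segment $[z_p,y]$ passes within $Cr$ of $\partial\Sc$. As $z_p$ is at distance at least $2\rho$ from $\partial\Sc$, \eqref{cover} confines these $y$ to a solid angle of at most $Cr^{2-n}r^{n-1}=Cr$.

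It remains to prove \eqref{weak}. If $\Ac'=0$, take $\bv=\psi(p)\mathbf e_n$, cut off smoothly between $B_\rho(z_0)$ and $B_{2\rho}(z_0)$. Then $\bv\cdot\bn\,dz=\psi\,dp$, and \eqref{weak} follows from \eqref{rate} and \eqref{split}.

If instead $H_s=0$, then $T_\eta f\to-b$ at every point of $D$. We use the sup-convolution device of viscosity theory (compare \cite[Theorem 1.8]{CL}). For $\mu>0$, let $f_\mu(p):=\max_q\{f(q)-|p-q|^2/\mu\}$, and let $p^*$ be a maximizer. Then $|p^*-p|\le C\mu$, $f_\mu\to f$ as $\mu\to0$, and
\begin{gather*}
f_\mu(p+\xi)-f_\mu(p)\ge f(p^*+\xi)-f(p^*),\\
f_\mu(p+\xi)+f_\mu(p-\xi)-2f_\mu(p)\ge-2|\xi|^2/\mu .
\end{gather*}
The first inequality gives $T_\eta f_\mu(p)\ge T_\eta f(p^*)$. The second, on pairing $\xi$ with $-\xi$ and using \eqref{G}, bounds $T_\eta f_\mu$ from below uniformly in $p$ and $\eta$. For $0\le\psi\in C_c^\infty(D)$ and small $\mu$, Fatou's lemma therefore yields $\langle Tf_\mu,\psi\rangle\ge-\int(b+C\mu)\psi\,dp$. Let $\mu\to0$, and repeat the argument with $-f$ and $-b$. This gives \eqref{weak} for $\psi\ge0$, and hence for all $\psi$.
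\end{proof}

\begin{theorem}\label{C1}
Let $\Sc\subset\Omega$ be an oriented compact $C^1$ surface. The first variation of the $s$-area vanishes for all variations if and only if $H_s(z)$ exists and equals zero at every $z\in\Sc^\circ$.
\end{theorem}

\begin{proof}
Under either condition $\Sc^\circ$ is $C^2$. As in the proof of Theorem~\ref{smooth}, $I_\eta$ then converges uniformly on compact subsets of $\Sc^\circ$, and \eqref{var} holds for variations that vanish near $\partial\Sc$. This proves necessity.

Conversely, let $H_s=0$ on $\Sc^\circ$ and let $\bv$ be any variation. Choose a smooth $\zeta_r$, with $0\le\zeta_r\le1$ and $|\nabla\zeta_r|\le C/r$, that equals $1$ near $\partial\Sc$ and vanishes at distance greater than $r$ from it. The field $\zeta_r\bv$ is bounded by $Lr$ and has Lipschitz constant at most $CL$. By linearity and \eqref{rate},
\[
|\Ac'(\bv)|=|\Ac'(\zeta_r\bv)|\le Lr\Area(\Sc)\|k_\eta\|_{L^1}+CL\eta^{1-2s}.
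\]
Let $r\to0$, and then $\eta\to0$.
\end{proof}

In Theorem~\ref{C1} the equation is understood at interior points, as it is in \cite{MS2}. At points of $\partial\Sc$ we assert it only under the hypothesis of Theorem~\ref{smooth}.

\end{document}
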